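\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{\def\rep@title{#2 \ref{##1}}\begin{rep@theorem}}{\end{rep@theorem}}}
\makeatother
\newreptheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Efficient bridge position and Cremona equivalence]{Efficient bridge position and Cremona equivalence of rational curves}
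\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth rational curve in a rational surface can be put in efficient bridge position with respect to a genus one multisection if and only if some birational map carries it to a line in $\CP^2$.
This settles the genus zero case of a question of Islambouli, Karimi, Lambert-Cole, and Meier: such a position always exists when $b_2\leq 10$, and it can fail to exist for each larger value of $b_2$.
As an application, we find homeomorphic pairs, each a rational curve with simply-connected complement in a rational surface, that are distinguished by their bridge numbers.
\end{abstract}

\maketitle

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK16} cut a smooth 4--manifold into three standard pieces, and the bridge trisections of Meier and Zupan~\cite{MZ17,MZ18} do the same for an embedded surface.
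Islambouli and Naylor~\cite{IN20} allowed more pieces, and the resulting multisections can have much smaller genus.
In particular, every rational surface has multisections of genus one, which are called \emph{toric}.
A bridge position of a surface is \emph{efficient} if each piece of the 4--manifold contains just one disk of the surface.

Complex curves have a tendency to admit efficient positions.
Lambert-Cole and Meier proved that all smooth curves in $\CP^2$ do~\cite{LM18}.
Islambouli, Karimi, Lambert-Cole, and Meier proved the same for $\CP^1\times\CP^1$, and they asked whether it is true for toric multisections of arbitrary rational surfaces~\cite[Question~1.1]{IKLM22}.

For a curve of genus $g$ in a surface $X$, a count of cells shows that $b_2(X)$ must divide $2g$.
This leaves the rational curves unconstrained.
We answer the question for all of them, and the answer turns out to be a classical condition from birational geometry.

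\begin{reptheorem}{thm:main}
Let $\Cc$ be a smooth rational curve in a rational surface $X$.
Then the following are equivalent.
\begin{enumerate}
\item $\Cc$ is isotopic to a sphere in efficient bridge position with respect to some toric multisection of $X$.
\item $\Cc$ is homologous to such a sphere.
\item The linear system $|2K_X+\Cc|$ is empty.
\item Some birational map $X\dashrightarrow\CP^2$ carries $\Cc$ birationally onto a line.
\end{enumerate}
\end{reptheorem}

The equivalence of (3) and (4) is Coolidge's criterion~\cite{Coo31}, in the form proved by Kumar and Murthy~\cite[Section~2]{KuM83}.
What is new is that these conditions have a knot-theoretic meaning.
An efficient sphere has exactly one bridge, so the theorem says that the rational curves that are Cremona equivalent to a line are precisely those that are 4--dimensional analogues of $(1,1)$--knots.

For example, the resolution of a nodal rational plane curve has an efficient position if and only if its degree is at most five.
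Every smooth rational curve has one when $b_2(X)\leq 10$, and this bound is sharp; see Corollary~\ref{coro:examples}.

The main ingredient is an obstruction that applies to all smoothly embedded spheres.
Its proof uses no gauge theory.

\begin{reptheorem}{thm:adjoint}
Let $Y$ be a smooth, projective toric surface, and let $\Ss\subset Y$ be a sphere in efficient bridge position with respect to a standard multisection.
Then neither $K_Y+[\Ss]$ nor $K_Y-[\Ss]$ is effective.
\end{reptheorem}

In Section~\ref{sec:lattice}, we extract from $\Ss$ a null-homotopic loop in $\R^2\setminus\Z^2$, and we show that this loop would have to wind around the lattice point given by any monomial section of $K_Y\pm[\Ss]$.
If $\Ss$ were holomorphic in $Y$, the vanishing of $|K_Y+\Ss|$ would just say that $\Ss$ has genus zero.
The theorem has force because it also applies to curves that are holomorphic for a different complex structure, and because $-K_Y$ is always effective.
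In Section~\ref{sec:criterion}, we compare the two complex structures using Seiberg--Witten invariants.
Efficient positions are constructed in Section~\ref{sec:curves}.

The resulting obstruction is invisible in the topological category.

\begin{reptheorem}{thm:exotic}
For each odd $m\geq 1$, there is a rational surface $X_m$ with $b_2(X_m)=11$ and a smooth rational curve $\Cc_m\subset X_m$ with simply-connected complement, such that the following hold.
\begin{enumerate}
\item The pairs $(X_m,\Cc_m)$ are all homeomorphic.
\item $\Cc_1$ has a 1--bridge position with respect to a toric multisection.
\item If $m\geq3$, then every bridge position of $\Cc_m$ with respect to every toric multisection has at least two bridges.
\end{enumerate}
\end{reptheorem}

It was already known that these pairs are not diffeomorphic, since their rational blowdowns are the elliptic surfaces $E(1)_{2,m}$~\cite{FS97,FM88}.
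The content of Theorem~\ref{thm:exotic} is that bridge number sees the difference between $\Cc_1$ and the others.

Our approach draws on several earlier ideas.
Spheres in 1--bridge position, including the line and the conic, were described by doubly pointed diagrams in~\cite{MZ18,GM18}.
Winding numbers of self-crossing polygons entered toric geometry in work of Karshon and Tolman~\cite{KT93}.
The use of Seiberg--Witten invariants to move effective divisors across a diffeomorphism comes from proofs of the smooth invariance of rationality and of the plurigenera; see~\cite{FM97}.

Our obstruction is special to a single bridge.
It does not determine the bridge numbers of the curves $\Cc_m$ with $m\geq 3$, and it leaves the following open.

\begin{question}
Let $\Cc$ be a smooth curve of genus $g>0$ in a rational surface $X$.
Suppose that $b_2(X)$ divides $2g$ and that $\pi_1(X\setminus\Cc)$ is cyclic.
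Must $\Cc$ have an efficient bridge position with respect to some toric multisection?
\end{question}

\section{Toric multisections of rational surfaces}
\label{sec:multi}

In this section, we fix our conventions and show that every toric multisection of a rational surface comes from a toric variety.

A \emph{rational surface} is a smooth, complex projective surface $X$ that is birational to $\CP^2$.
It carries the complex orientation, and all diffeomorphisms between 4--manifolds preserve orientation.
We identify $H_2(X)=H^2(X)=\operatorname{Pic}(X)$, and we often write $\Cc$ for the class of a curve $\Cc$.
A class is \emph{effective} if it is represented by an effective divisor, possibly zero.

A \emph{toric $n$--section}, for $n\geq3$, is a decomposition $X=Z_1\cup\cdots\cup Z_n$ into 4--balls arranged cyclically around a torus $\Sigma$, in which each $H_i=Z_{i-1}\cap Z_i$ is a solid torus and $\partial Z_i=H_i\cup_\Sigma\overline H_{i+1}$.
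The union of the $H_i$ is the \emph{spine}.
The angles at which the $H_i$ meet along $\Sigma$ play no role, and we adjust them freely.

A surface $\Ss\subset X$ is in \emph{$b$--bridge position} if it meets each $H_i$ in $b$ trivial (that is, simultaneously boundary-parallel) arcs and each $Z_i$ in trivial disks.
The position is \emph{efficient} if there is one disk in each $Z_i$.
In that case,
\[\chi(\Ss)=n-(n-2)b,\qquad\text{so}\qquad 2g(\Ss)=(n-2)(b-1).\]
Hence, a sphere is in efficient position if and only if $b=1$.
The existence of an efficient position with respect to \emph{some} toric multisection depends only on the diffeomorphism type of $(X,\Ss)$.

Let $u_1,\ldots,u_n\in\Z^2$ be a cyclic sequence that goes once around the origin and satisfies $\det(u_i,u_{i+1})=1$.
It determines a smooth, projective toric surface $Y$ with invariant curves $D_1,\ldots,D_n$.
Put
\[\ell_i(x)=\det(u_i,x)\qquad\text{for }x\in\R^2.\]
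We will use the following facts from~\cite{Ful93}.
The $D_i$ span $H_2(Y)$, and $\sum_i(P\cdot D_i)u_i=0$ for all $P\in H_2(Y)$.
The anticanonical class is $-K_Y=\sum_i D_i$.
Finally,
\begin{equation}
\label{eq:effective}
\textstyle\sum_i h_iD_i\text{ is effective}\iff\text{some }m\in\Z^2\text{ has }\ell_i(m)\leq h_i\text{ for all }i.
\end{equation}

The torus $\R^2/\Z^2$ acts on $Y$, and the orbit space is an $n$--gon whose $i^\text{th}$ edge is the image of $D_i$.
Join an interior point of this polygon to each edge by an arc.
The preimages of the arcs are the solid tori $H_i$ of a toric multisection~\cite[Section~5]{IKLM22}, and we call any multisection obtained in this way \emph{standard}.
The meridian of $H_i$ has class $u_i$, and $D_i$ meets the spine exactly in the core of $H_i$.

\begin{lemma}
\label{lem:fan}
Let $\mathfrak M$ be a toric multisection of a rational surface $X$.
Then there is a diffeomorphism from $X$ to a smooth, projective toric surface that carries $\mathfrak M$ to a standard multisection.
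\end{lemma}

\begin{proof}
By~\cite[Theorem~5.1]{IKLM22} and its proof, $\mathfrak M$ arises in the way just described from a smooth torus action on $X$ whose orbit space is an $n$--gon.
Let $D_i$ be the sphere over the $i^\text{th}$ edge, and let $\pm u_i$ generate its isotropy circle.
Orient $\R^2$, and choose signs so that $\det(u_i,u_{i+1})=1$ for $1\leq i\leq n$, where $u_{n+1}=\pm u_1$.
Then $Z_i$ is a bi-disk whose factors are rotated positively by $u_i$ and $u_{i+1}$, and the complex orientations of these bi-disks agree.
Reversing the orientation of $\R^2$ changes the sign of every other $u_i$, so it reverses this common orientation.
We may therefore assume that it is the given orientation of $X$.

The spheres $D_2,\ldots,D_{n-1}$ form a linear plumbing and give a basis of $H_2(X)$, with $u_{i-1}+u_{i+1}=-(D_i\cdot D_i)u_i$; see~\cite[Proposition~5.6]{IKLM22}.
By induction, the leading $j\times j$ minor of the negative of their intersection matrix is $\det(u_1,u_{j+2})$.
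By Jacobi's rule, $b_2^+(X)$ is the number of sign changes in
\[\det(u_1,u_2),\ \det(u_1,u_3),\ \ldots,\ \det(u_1,u_n).\]
(A zero has neighbors of opposite signs and is omitted.)
If the vectors $u_1,\ldots,u_{n+1}$ turn through a total angle $k\pi$, then there are $k-1$ sign changes.
Since $b_2^+(X)=1$, we have $k=2$.
Thus, the $u_i$ define a toric surface $Y$.
The actions on $X$ and $Y$ have the same oriented, weighted orbit space, so they are equivariantly diffeomorphic~\cite{OR70}.
\end{proof}

\section{Efficient spheres and lattice points}
\label{sec:lattice}

In this section, $Y$ is a smooth, projective toric surface with a standard multisection, and $\Ss\subset Y$ is an oriented sphere in efficient bridge position.
Write $\Ss\cap\Sigma=\{z,w\}$.
Use the torus action to identify $\Sigma$ with $\R^2/\Z^2$ so that $z=0$, and fix a lift $\widetilde w\in\R^2\setminus\Z^2$ of $w$.

We first encode $\Ss$ by curves on $\Sigma\setminus\{z,w\}$.
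We then read off its homology class from the position of $\widetilde w$ among the lifts of these curves.
Finally, we straighten the curves one after another and follow the motion of $\widetilde w$.

\begin{lemma}
\label{lem:curves}
There are meridian disks $\Delta_i\subset H_i\setminus\Ss$ whose boundaries $a_i$ have the property that $a_i$ and $a_{i+1}$ meet transversely in one point, for each $i\in\Z_n$.
\end{lemma}

\begin{proof}
The arc $\Ss\cap H_i$ is trivial, so it misses a meridian disk.
We recall why the boundary of such a disk is unique up to isotopy in $\Sigma\setminus\{z,w\}$; cf.~\cite{Sai04}.
A compressing disk for $\Sigma\setminus\{z,w\}$ in $H_i\setminus\Ss$ either is a meridian disk or cuts off a ball containing the arc.
Disjoint disks of the same kind have isotopic boundaries, and all meridian disks that miss a given disk of the second kind have isotopic boundaries.
By surgery along outermost arcs, any two compressing disks are joined by a sequence of compressing disks in which consecutive terms are disjoint.
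Uniqueness follows.

The knot $\Ss\cap\partial Z_i$ is an unknot in 1--bridge position with respect to the Heegaard torus $\Sigma\subset\partial Z_i$.
This position is unique~\cite{HS98}, so it is that of a small round circle crossing $\Sigma$ twice.
In that model, the two solid tori have meridian disks that miss the knot and meet in one point.
Thus, consecutive isotopy classes have geometric intersection number one.
Let the $a_i$ be their geodesic representatives for a complete hyperbolic metric on $\Sigma\setminus\{z,w\}$.
\end{proof}

Orient $a_i$ so that it represents $u_i$, and let $\widetilde a_i\subset\R^2$ be its full preimage.
Let $A_i\colon\R^2\setminus\widetilde a_i\to\Z$ be the locally constant function that vanishes at the origin and increases by one whenever we cross $\widetilde a_i$ from right to left.
Then
\begin{equation}
\label{eq:periodic}
A_i(x+m)=A_i(x)+\ell_i(m)\qquad\text{for }m\in\Z^2.
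\end{equation}
Define $h_i=A_i(\widetilde w)$.

\begin{lemma}
\label{lem:class}
We have $[\Ss]=\pm\sum_i h_iD_i$.
\end{lemma}

\begin{proof}
Let $P\in H_2(Y)$, and put $k_i=P\cdot D_i$, so $\sum k_iu_i=0$.
By~\eqref{eq:periodic}, the function $\sum k_iA_i$ descends to $\Sigma$.
It is the multiplicity function of a 2--chain $R$ with $\partial R=\sum k_ia_i$.
The multiplicity of $R$ is $0$ at $z$ and $\sum k_ih_i$ at $w$.

Consider the cycle $P'=\sum k_i\Delta_i-R$.
The sphere $D_i$ misses $\Sigma$ and misses $\Delta_j$ for $j\neq i$.
Also, $\Delta_i\cdot D_i=1$, because $u_i$ rotates the normal bundle of $D_i$ with weight one.
Hence, $P'\cdot D_i=k_i$ for all $i$, so $P'$ represents $P$.

The sphere $\Ss$ misses every $\Delta_i$.
Therefore, $\Ss\cdot P=\pm\sum k_ih_i$, where the sign depends only on the sign of the intersection of $\Ss$ and $\Sigma$ at $w$.
The lemma follows, since the intersection form is non-degenerate.
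\end{proof}

\begin{lemma}
\label{lem:loop}
There is a loop $\gamma=\gamma_1*\cdots*\gamma_n$ that is null-homotopic in $\R^2\setminus\Z^2$ and satisfies $|\ell_i-h_i|<1/2$ along $\gamma_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $G$ be the group of diffeomorphisms of $\Sigma$ that fix $z$ and act trivially on $H_1(\Sigma)$.
By a theorem of Earle and Eells~\cite{EE69}, $G$ is contractible.
Each $g\in G$ has a unique lift $\widetilde g$ to $\R^2$ that fixes $\Z^2$ pointwise, so we have a continuous map
\[\ev\colon G\to\R^2\setminus\Z^2,\qquad \ev(g)=\widetilde g(\widetilde w).\]
Let $\lambda_i\subset\Sigma$ be the image of the line $\{\ell_i=1/2\}$, oriented by $u_i$, and put
\[G_i=\{g\in G\mid g(a_i)=\lambda_i\}.\]
We need three properties of these sets.

First, $\ev(G_i)\subset\{|\ell_i-h_i|<1/2\}$.
Indeed, if $g\in G_i$, then $\widetilde g$ carries the region $\{A_i=h_i\}$ onto one of the strips between the lifts of $\lambda_i$.
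By~\eqref{eq:periodic}, this region contains the lattice points with $\ell_i=h_i$.
These points are fixed by $\widetilde g$, which identifies the strip.

Second, $G_i\cap G_{i+1}\neq\varnothing$.
Each of $(a_i,a_{i+1})$ and $(\lambda_i,\lambda_{i+1})$ is a pair of oriented curves that meet once, positively, and whose complement is a disk containing $z$.
So, some diffeomorphism fixing $z$ carries the first pair to the second.
It fixes the basis $u_i,u_{i+1}$ of $H_1(\Sigma)$, so it belongs to $G$.

Third, $G_i$ is path-connected.
Since $G_i$ is a coset of the stabilizer of $\lambda_i$ in $G$, it suffices to consider this stabilizer.
Any element can be isotoped within the stabilizer to be the identity near $\lambda_i$.
Cutting along $\lambda_i$ gives an annulus with one marked point, whose mapping class group is generated by the commuting Dehn twists $t_1$ and $t_2$ about its boundary circles.
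The product $t_1^pt_2^q$ acts trivially on $H_1(\Sigma)$ only if $p+q=0$.
Finally, $t_1t_2^{-1}$ is isotopic to the identity within the stabilizer, by an isotopy that rotates $\lambda_i$ once.

Now choose $g_i\in G_i\cap G_{i+1}$ for each $i\in\Z_n$, and join $g_{i-1}$ to $g_i$ by a path in $G_i$.
These paths form a loop in the contractible space $G$, and we take $\gamma$ to be its image under $\ev$.
\end{proof}

\begin{theorem}
\label{thm:adjoint}
Let $Y$ be a smooth, projective toric surface, and let $\Ss\subset Y$ be a sphere in efficient bridge position with respect to a standard multisection.
Then neither $K_Y+[\Ss]$ nor $K_Y-[\Ss]$ is effective.
\end{theorem}

\begin{proof}
Suppose otherwise.
By Lemma~\ref{lem:class}, the class $\sum(\epsilon h_i-1)D_i$ is effective for some $\epsilon=\pm1$.
By~\eqref{eq:effective}, there is a point $m\in\Z^2$ such that
\[\epsilon\big(h_i-\ell_i(m)\big)\geq 1\qquad\text{for all }i.\]
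Let $\gamma$ be the loop of Lemma~\ref{lem:loop}, and put $\beta=\epsilon(\gamma-m)$.
The $i^\text{th}$ segment of $\beta$ lies in the open half-plane $\Pi_i=\{\ell_i>0\}$.

Let $v_i\in\Pi_i\cap\Pi_{i+1}$ be the sum of the inward unit normals of these two half-planes.
The polygonal loop through $v_1,\ldots,v_n$ goes once around the origin, as the $u_i$ do, and its edge from $v_{i-1}$ to $v_i$ lies in $\Pi_i$.
Each $\Pi_i$ is convex, so the straight-line homotopy from $\beta$ to this loop misses the origin.
Hence, $\beta$ has winding number one about the origin, and $\gamma$ has winding number one about $m$.
This is impossible, since $\gamma$ is null-homotopic in $\R^2\setminus\Z^2$.
\end{proof}

\section{Bridge position for rational curves}
\label{sec:curves}

In this section, we construct an efficient position for each smooth rational curve $\Cc$ with $|2K_X+\Cc|=\varnothing$.
We reduce the pair to a minimal model, which lets us place the curve in two sectors of a standard multisection.
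A small perturbation then puts it in bridge position.

\subsection{Minimal models}

Call a pair $(X,\Cc)$ \emph{minimal} if there is no $(-1)$--curve $E\neq\Cc$ with $E\cdot\Cc\leq1$.
Contracting such a curve keeps $\Cc$ smooth.
So, every pair admits a birational morphism $\pi\colon(X,\Cc)\to(X_0,\Cc_0)$ to a minimal one, and
\begin{equation}
\label{eq:blowup}
K_X=\pi^*K_{X_0}+\sum_jE_j,\qquad \Cc=\pi^*\Cc_0-\sum_j\mu_jE_j,\qquad \mu_j\in\{0,1\}.
\end{equation}
Here, the $E_j$ are the total transforms of the exceptional curves.
They are effective, pairwise orthogonal classes of square $-1$.

The next two lemmas are versions of standard results on the Coolidge problem; cf.~\cite{KuM83,KP17}.
We include proofs in order to have the precise statements that we need.

\begin{lemma}
\label{lem:minimal}
If $(X_0,\Cc_0)$ is minimal, then one of the following holds.
\begin{enumerate}
\item[(a)] $2K_{X_0}+\Cc_0$ is nef.
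\item[(b)] $\Cc_0^2=-1$.
\item[(c)] $X_0=\CP^2$, and $\Cc_0$ is a line or a conic.
\item[(d)] $X_0$ is a Hirzebruch surface, and $\Cc_0$ is a fiber or a section of a ruling.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscripts and assume that (a) and (b) fail.
Put $k=-\Cc^2$, so $K\cdot\Cc=k-2$.
We first show that $X$ is $\CP^2$ or a Hirzebruch surface, using the cone and contraction theorems for klt pairs~\cite[Theorem~3.7]{KM98}.

Suppose that $k\leq0$ or $k\geq4$.
The cone theorem for $(X,\frac12\Cc)$ gives an extremal ray spanned by a curve $R$ with $(2K+\Cc)\cdot R<0$.
If $k\leq0$, then $\Cc$ is nef.
If $k\geq4$, then $R\neq\Cc$, since $(2K+\Cc)\cdot\Cc=k-4$.
In both cases $\Cc\cdot R\geq0$, so $K\cdot R<0$.
By the classification of extremal rays on smooth surfaces, either $X$ is $\CP^2$ or a Hirzebruch surface, or $R$ is a $(-1)$--curve.
The last case gives $\Cc\cdot R\leq1$, contrary to minimality.

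Now suppose that $k\in\{2,3\}$.
Contracting $\Cc$ gives a projective surface $W$ with one quotient singularity~\cite{Art62}, and $K_W$ pulls back to $L=K+(1-2/k)\Cc$.
We claim that $L$ is not nef.
For $k=2$, this holds because $X$ is rational.
For $k=3$, we have $L^2=K\cdot L=K^2+1/3$.
If $L$ were nef, then $K^2\geq0$, so $-K$ would be effective by Riemann--Roch.
This would give $K\cdot L\leq0$, a contradiction.

Thus, $W$ has a $K_W$--negative extremal contraction.
If it is birational, then the proper transform $E\subset X$ of a contracted curve satisfies
\[K\cdot E\leq L\cdot E<0\qquad\text{and}\qquad E^2+(E\cdot\Cc)^2/k<0.\]
So, $E$ is a $(-1)$--curve with $E\cdot\Cc\leq1$, which is excluded.
If the contraction is onto a curve, then $\Cc$ lies in a reducible fiber of a $\CP^1$--fibration of $X$.
Such a fiber is a normal crossing tree of smooth rational curves containing a $(-1)$--curve, so this is excluded as well.
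Hence, $W$ has Picard number one, and $X$ is a Hirzebruch surface.

Lines and conics are the only smooth rational curves in $\CP^2$.
On $\F_r$, write $\Cc=a\sigma+bF$, where $F$ is a fiber and $\sigma$ is a section of square $-r$.
Adjunction gives $(a-1)(2b-2-ra)=0$.
If $a\leq1$, then $\Cc$ is a fiber or a section.
If $a\geq2$, then $b=1+ra/2$, and $\Cc\cdot\sigma\geq0$ gives $ra\leq2$.
When $r=0$, the curve $\Cc$ is a section of the other ruling.
Otherwise $(r,a,b)=(1,2,2)$, and $\Cc$ misses the $(-1)$--curve $\sigma$, contrary to minimality.
\end{proof}

Call a class $B$ on a rational surface $X$ \emph{admissible} if it is effective and $B\cdot(B-K_X)\geq0$.
Note that $0$ is admissible.

\begin{lemma}
\label{lem:sum}
Let $\pi\colon(X,\Cc)\to(X_0,\Cc_0)$ be as above.
In case (a), the class $2K_X+\Cc$ is a sum of two admissible classes.
In cases (b), (c), and (d), it is not effective.
\end{lemma}

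\begin{proof}
Put $N=2K_{X_0}+\Cc_0$, so $N-K_{X_0}=\frac12(N+\Cc_0)$.
If $N$ is nef, then $N\cdot(N-K_{X_0})\geq0$, and $K_{X_0}-N$ has negative degree with respect to any ample class.
By Riemann--Roch and Serre duality, $N$ is effective.
By~\eqref{eq:blowup}, we have $2K_X+\Cc=B_1+B_2$, where
\[B_1=\pi^*N+\sum_jE_j\qquad\text{and}\qquad B_2=\sum_j(1-\mu_j)E_j.\]
Both classes are effective.
Moreover, $B_1\cdot(B_1-K_X)=N\cdot(N-K_{X_0})\geq0$ and $B_2\cdot(B_2-K_X)=0$.

In the remaining cases, it suffices to show that $N=\pi_*(2K_X+\Cc)$ is not effective.
In case (b), contracting $\Cc_0$ pushes $N$ forward to the bicanonical class of a rational surface, which is not effective.
In cases (c) and (d), $N$ has negative degree on a line or on a fiber of the ruling, and these curves are nef.
\end{proof}

\subsection{Spheres contained in two sectors}

Let $X$ have a toric multisection.
Say that a sphere $\Ss\subset X$ is \emph{two-sector} if it meets the spine in a single circle $c\subset\Sigma$, and $c$ divides it into trivial disks in two different sectors $Z_i$ and $Z_j$.
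We take $\Ss$ to be a product near $c$, in the following sense.
There are coordinates $\Sigma\times\C$ near $\Sigma$ in which each $H_k$ is the product of $\Sigma$ with a non-real ray, and $\Ss=c\times\R$.

\begin{lemma}
\label{lem:tilt}
A two-sector sphere is isotopic to a sphere in efficient bridge position.
\end{lemma}

\begin{proof}
Parametrize $c$ by $\theta\in\R/2\pi\Z$, and let $\rho\colon\R\to[0,1]$ be a bump function equal to $1$ near $0$.
For small $s>0$, let $\Ss_s$ be the result of replacing $c\times\R$ with
\[\left\{\left(c(\theta),\ t+\sqrt{-1}\,s\rho(t)\cos\theta\right)\right\}.\]
This sphere is isotopic to $\Ss$, and it meets the spine only where $\rho=1$.
It crosses $\Sigma$ transversely at the two points where $t=\cos\theta=0$.

Over the ray of angle $\phi\in(0,\pi)$, the sphere $\Ss_s$ consists of the arc with radial coordinate $s\cos\theta/\sin\phi$, where $\cos\theta\geq0$.
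Shrinking the radial coordinate sweeps out a bridge disk for this arc.
The same holds in the lower half-plane, with $\cos\theta\leq0$.
So, $\Ss_s\cap H_k$ is one trivial arc for every $k$.

If $k\neq i,j$, then $Z_k$ lies over an interval of rays in one open half-plane, and $\Ss_s\cap Z_k$ is the union of the corresponding arcs.
This is a disk, and the union of the bridge disks is a 3--ball across which it is parallel into $\partial Z_k$.
If $k=i$ or $k=j$, then letting $s\to0$ gives a proper isotopy from $\Ss_s\cap Z_k$ to the trivial disk $\Ss\cap Z_k$.
\end{proof}

\begin{proposition}
\label{prop:construct}
Let $\Cc$ be a smooth rational curve in a rational surface $X$.
If $|2K_X+\Cc|=\varnothing$, then $\Cc$ is isotopic to a sphere in efficient bridge position with respect to some toric multisection.
\end{proposition}

\begin{proof}
We begin with two families of two-sector spheres.

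First, let $D_1$ be an invariant curve of a toric surface $Y$.
It meets $Z_n$ and $Z_1$ in trivial disks whose common boundary is the core of $H_1$.
Push this core across an annulus in $H_1$ to a longitude in $\Sigma$, carrying the two disks along.
This isotopes $D_1$ to a two-sector sphere.

Second, let $\mathcal Q=\{x_1x_2=x_3^2\}\subset\CP^2$, and consider the standard trisection in which $Z_k$ is the set where $|x_k|$ is largest.
On $\mathcal Q$, the number $|x_3|$ is the geometric mean of $|x_1|$ and $|x_2|$.
So, $\mathcal Q$ lies in $Z_1\cup Z_2$ and meets the spine only in a circle on $\Sigma$.
In each of these two bi-disks, it is the graph of the squaring map, which is a trivial disk.
Blowing up $[0:0:1]$, and then any fixed points above it, only subdivides the third sector.
Hence, $\mathcal Q$ remains two-sector after any number of such blow-ups.

By Lemma~\ref{lem:tilt}, it now suffices to show that $(X,\Cc)$ is diffeomorphic to a pair in one of these families.
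By Lemma~\ref{lem:sum}, its minimal model falls under case (b), (c), or (d).
The diffeomorphism type of $(X,\Cc)$ is determined by that of $(X_0,\Cc_0)$, together with the numbers of blow-ups performed on and off the curve.

Up to diffeomorphism, the first family is closed under both kinds of blow-up, since there are fixed points both on and off $D_1$.
It contains the line and the fibers.
It also contains the sections, because a Hirzebruch surface with a section of square $e$ is diffeomorphic as a pair to $\F_{|e|}$ with an invariant section.
In case (b), $\Cc_0$ is the exceptional curve of a blow-up of a rational surface.
That surface is diffeomorphic to a toric surface, and we can perform the blow-up at a fixed point, so this case lies in the first family too.

Only the conic remains.
If some blow-up lies on it, we perform that one first, obtaining a section of $\F_1$.
Otherwise, $(X,\Cc)$ is diffeomorphic to a pair in the second family.
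\end{proof}

\section{The criterion}
\label{sec:criterion}

The toric surface $Y$ supplied by Lemma~\ref{lem:fan} is only diffeomorphic to $X$, and the diffeomorphism need not preserve canonical classes.
In this section, we control the difference and prove the main theorem.

We use the following facts about Seiberg--Witten invariants when $b_2^+=1$; see~\cite[Sections~3 and~5]{OT96}.
Let $X$ be a rational surface, and call the component of $\{x^2>0\}\subset H^2(X;\R)$ that contains the ample classes the \emph{forward cone}.
This choice labels the two chambers, giving integers $\SW^\pm_X(c)$ for each characteristic class $c$.
Up to sign, these are preserved by diffeomorphisms that preserve forward cones and are interchanged by those that reverse them.
Charge conjugation gives $|\SW_X^+(-c)|=|\SW_X^-(c)|$.
Finally, since $X$ is a K\"ahler surface with $p_g=q=0$, every class $B$ with $B\cdot(B-K_X)\geq0$ satisfies
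\begin{equation}
\label{eq:SW}
\SW^+_X(2B-K_X)\neq0\iff B\text{ is effective}.
\end{equation}

Given a diffeomorphism $\varphi\colon X\to Y$ of rational surfaces, choose the sign in $\psi=\pm\varphi_*$ so that $\psi$ preserves forward cones.
Define
\[\delta=\tfrac12(K_Y-\psi K_X).\]
This is an integral class, because $K_Y$ and $\psi K_X$ are both characteristic.

\begin{lemma}
\label{lem:transfer}
If $B$ is admissible on $X$, then $\psi B+\delta$ is effective on $Y$.
In particular, $\delta$ is effective.
\end{lemma}

\begin{proof}
Put $c=2B-K_X$ and $B'=\psi B+\delta$, so $\psi c=2B'-K_Y$.
Since $K_X^2=K_Y^2$, we have
\[B'\cdot(B'-K_Y)=\tfrac14(c^2-K_X^2)=B\cdot(B-K_X)\geq0.\]
For either sign in the definition of $\psi$, the symmetries above give $|\SW^+_Y(\psi c)|=|\SW_X^+(c)|$.
Now apply~\eqref{eq:SW} on $X$ and then on $Y$.
The last statement is the case $B=0$.
\end{proof}

\begin{theorem}
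\label{thm:main}
Let $\Cc$ be a smooth rational curve in a rational surface $X$.
Then the following are equivalent.
\begin{enumerate}
\item $\Cc$ is isotopic to a sphere in efficient bridge position with respect to some toric multisection of $X$.
\item $\Cc$ is homologous to such a sphere.
\item The linear system $|2K_X+\Cc|$ is empty.
\item Some birational map $X\dashrightarrow\CP^2$ carries $\Cc$ birationally onto a line.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (3) and (4) are equivalent by~\cite[Section~2]{KuM83}.
Proposition~\ref{prop:construct} shows that (3) implies (1), and (1) clearly implies (2).

Suppose that (2) holds and (3) fails.
By Lemma~\ref{lem:fan}, there is a diffeomorphism $\varphi$ from $X$ to a toric surface $Y$ such that $\varphi_*[\Cc]$ is represented by a sphere in efficient position with respect to a standard multisection.
Define $\psi$ and $\delta$ as above.
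By Lemmas~\ref{lem:minimal} and~\ref{lem:sum}, we can write $2K_X+\Cc=B_1+B_2$ with $B_1$ and $B_2$ admissible.
Since $2\psi K_X+4\delta=2K_Y$, we obtain
\[K_Y+\psi\Cc=(\psi B_1+\delta)+(\psi B_2+\delta)+2\delta+(-K_Y).\]
The first three terms on the right are effective by Lemma~\ref{lem:transfer}, and the fourth is effective because $Y$ is toric.
As $\psi\Cc=\pm\varphi_*[\Cc]$, this contradicts Theorem~\ref{thm:adjoint}.
\end{proof}

\section{Examples and exotic pairs}
\label{sec:examples}

We now apply the criterion, starting with curves that come from elliptic fibrations.

Take a rational elliptic surface with twelve nodal fibers, and perform a logarithmic transformation of multiplicity $m\geq1$ on a smooth fiber; see~\cite{FM88,GS99}.
The result is a Halphen surface $V_m$.
It is a nine-fold blow-up of $\CP^2$, and its fibers have class $mf$, where $f=-K_{V_m}$.
Let $X_m$ be the blow-up of $V_m$ at the node of a nodal fiber $F$.
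Let $e$ be the exceptional curve, and let $\Cc_m$ be the proper transform of $F$.
Then $\Cc_m$ is a smooth rational curve, and
\begin{equation}
\label{eq:halphen}
\Cc_m=mf-2e,\qquad \Cc_m^2=-4,\qquad 2K_{X_m}+\Cc_m=(m-2)f.
\end{equation}

\begin{theorem}
\label{thm:exotic}
For each odd $m\geq 1$, there is a rational surface $X_m$ with $b_2(X_m)=11$ and a smooth rational curve $\Cc_m\subset X_m$ with simply-connected complement, such that the following hold.
\begin{enumerate}
\item The pairs $(X_m,\Cc_m)$ are all homeomorphic.
\item $\Cc_1$ has a 1--bridge position with respect to a toric multisection.
\item If $m\geq3$, then every bridge position of $\Cc_m$ with respect to every toric multisection has at least two bridges.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $f$ is effective and nonzero, so (2) and (3) follow from~\eqref{eq:halphen} and Theorem~\ref{thm:main}.

The surface $V_m\setminus F$ fibers over $\C$, with one fiber of multiplicity $m$ and eleven nodal fibers.
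The vanishing cycles of these nodal fibers generate the fundamental group of the general fiber.
So, $\pi_1(V_m\setminus F)$ is the orbifold fundamental group $\Z_m$ of the base, and it is generated by a meridian $\mu$ of $F$.
This group surjects onto $\pi_1(X_m\setminus\Cc_m)$.
There, $\mu^2=1$, because the sphere $e$ meets $\Cc_m$ positively in two points.
Since $m$ is odd, the complement of $\Cc_m$ is simply-connected.

Identify the lattices $H_2(X_m)$ with one another so that the classes $f$ and $e$ correspond.
For $j\in\Z$, the class $e+jf$ has square $-1$.
The reflection $r_j$ in this class fixes $f$ and sends $e$ to $-e-2jf$.
Thus,
\[r_0r_j(f-2e)=(1+4j)f-2e\qquad\text{and}\qquad -r_0(kf-2e)=-kf-2e.\]
It follows that, for every odd $m$, some isometry carries $[\Cc_1]$ to $[\Cc_m]$.
By Freedman's theorem~\cite{Fre82}, this isometry is induced by a homeomorphism $X_1\to X_m$.
In a closed, simply-connected 4--manifold, homologous, locally flat spheres with simply-connected complements are topologically ambiently isotopic~\cite{Boy93,Sun15}.
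This proves (1).
\end{proof}

\begin{corollary}
\label{coro:examples}
Let $\Cc$ be a smooth rational curve in a rational surface $X$.
Then $\Cc$ has an efficient bridge position with respect to some toric multisection in each of the following cases:
\begin{enumerate}
\item $b_2(X)\leq10$;
\item $\Cc^2\geq-3$;
\item $\Cc$ is the proper transform of a rational cuspidal plane curve.
\end{enumerate}
The bounds in (1) and (2) are sharp: for every $k\geq11$, there is a rational surface with $b_2=k$ containing a smooth rational curve of square $-4$ that has simply-connected complement and no such position.

If $(X,\Cc)$ is obtained by blowing up the nodes of a nodal rational plane curve of degree $d$, then such a position exists if and only if $d\leq5$.
\end{corollary}

\begin{proof}
Suppose that $2K_X+\Cc$ is effective.
If $b_2(X)\leq10$, then $K_X^2\geq0$, so $-K_X$ is effective by Riemann--Roch.
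Then $K_X+\Cc$ is effective, which is impossible because $h^0(K_X+\Cc)=g(\Cc)=0$.
Also, the minimal model falls under case (a) of Lemma~\ref{lem:minimal}, so
\[0\leq(2K_{X_0}+\Cc_0)\cdot\Cc_0=-\Cc_0^2-4,\]
and $\Cc^2\leq\Cc_0^2\leq-4$.
By Theorem~\ref{thm:main}, this proves (1) and (2).
For (3), Koras and Palka proved that every rational cuspidal plane curve is Cremona equivalent to a line~\cite{KP17}.

For sharpness, blow up $X_3$ at $k-11$ points away from $\Cc_3$.
For the last statement, note that $2K_X+\Cc$ is $d-6$ times the pullback of a line.
\end{proof}

Finally, we show that the multisection in Theorem~\ref{thm:main} must be allowed to depend on the curve.
Recall that a general rational elliptic surface has $b_2=10$ and contains infinitely many $(-1)$--curves.
Each of them has an efficient position, by Corollary~\ref{coro:examples}.

\begin{proposition}
Let $X$ be a rational surface with $b_2(X)=10$, and fix a toric multisection $\mathfrak M$ of $X$.
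Then only finitely many $(-1)$--curves have an efficient bridge position with respect to $\mathfrak M$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:fan} to $\mathfrak M$, and define $\psi$ and $\delta$ as in Section~\ref{sec:criterion}.
Put $f=-K_X$, so $f^2=0$ and $\psi f=\sum D_i+2\delta$.
Fix a $(-1)$--curve $E_0$.
The orthogonal complement $\Lambda$ of $E_0$ and $f$ is negative definite; write $|v|^2=-v\cdot v$ for $v\in\Lambda$.
Any $(-1)$--curve $E$ has $E\cdot f=1$ and $E^2=-1$, so
\[E=E_0+v+tf,\qquad\text{with }v\in\Lambda\text{ and }t=|v|^2/2.\]
Using a linear right inverse to the surjection $\Z^n\to H_2(Y)$, write $K_Y+\psi(E_0+v)=\sum c_iD_i$, where $|c_i|\leq M(1+|v|)$ for a constant $M$.
Then
\[K_Y+\psi E=\sum_i(c_i+t)D_i+2t\delta.\]
By Lemma~\ref{lem:transfer}, this is effective as soon as $|v|^2/2\geq M(1+|v|)$, which holds for all but finitely many $v$.
A $(-1)$--curve is determined by its class, so the result follows from Theorem~\ref{thm:adjoint}.
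\end{proof}

\end{document}
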